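\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\md}{m_{\mathrm{diag}}}
\newcommand{\isf}{\iota_{\mathrm{sf}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
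\DeclareMathOperator{\covol}{covol}

\title[Indecomposables and diagonal universal forms]
{Asymptotic Formulas for Indecomposables and Diagonal Universal Forms in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a totally real field of fixed degree with no subfield of small discriminant other than $\Q$. We express the number of indecomposable integers of $K$, up to an explicit error term, by a sum over the ideals in the narrow class of the different. When the different has a totally positive generator, this is an asymptotic formula, and the Dress--Scharlau description of quadratic indecomposables extends to $100\%$ of the indecomposables of $K$. For the same fields we obtain an asymptotic formula for the least number of variables of a diagonal universal quadratic form. The results are unconditional and assume nothing about the size of the class number or the regulator.
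\end{abstract}

\maketitle

\section{Introduction}

Four squares suffice to represent all positive integers, but by a theorem of Siegel \cite{Si}, sums of squares fail to be universal over every totally real field except $\Q$ and $\Q(\sqrt5)$. Over the other fields one has to allow further coefficients, and the basic question is how many are needed. Three variables are almost never enough for a classical form: this is Kitaoka's conjecture, recently proved by Kala, Kominers, Oller and Yatsyna \cite{KKOY}.

The main obstacle to universality comes from the indecomposables, the totally positive integers that are not sums of two such integers. In quadratic fields they are the totally positive semiconvergents of a continued fraction \cite{DS}. Blomer and Kala \cite{BK} used this to relate their number to $L$-values and to bound the ranks of diagonal universal forms. In higher degree no such description is known. \v{C}ech, Lachman, Svoboda, Tinkov\'a and Zemkov\'a \cite{CLSTZ} took up the problem for biquadratic fields, where they studied the indecomposables coming from subfields. Complete lists have since been found in some parametric families \cite{KT,Ma,KMa}. In a general field of discriminant $\Delta$, every indecomposable has norm at most $\Delta$ \cite{KY2}, which bounds their number modulo units by $\Delta^{1+o(1)}$.

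There is one general source of indecomposables. If $\delta$ is a totally positive element of the codifferent, then every totally positive integer $\alpha$ with $\Tr(\delta\alpha)=1$ is indecomposable. We say that such an $\alpha$ has \emph{minimal trace one}. In quadratic fields all indecomposables arise in this way, whereas in cubic fields this can fail \cite{KT}. Following an idea of Yatsyna \cite{Ya1}, Oller \cite{Ol} and Yatsyna \cite{Ya2} have counted these $\alpha$ for a single $\delta$ of very small norm, and deduced lower bounds for the ranks of universal forms. We shall treat all $\delta$ at once, and also bound the number of indecomposables which are missed.

Fix $d\ge2$ and $0<\vartheta\le1$. We consider totally real fields $K$ of degree $d$ and discriminant $\Delta$ such that
\begin{equation}\label{H}\tag{H}
\text{every subfield $F\neq\Q$ of $K$ has discriminant at least $\Delta^{\vartheta}$.}
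\end{equation}
This is no restriction if $K$ has no intermediate subfield, for example if $d$ is prime. Let $\iota(K)$ be the number of indecomposables modulo totally positive units, and let $\CC$ be the narrow class of the different. Call an integral ideal \emph{primitive} if no rational integer $n>1$ divides it, and put
\[
S=\sum_{\substack{\fa\in\CC\text{ primitive}\\ \Nm\fa\le\sqrt\Delta}}\frac1{\Nm\fa},
\qquad
E=\frac{\sqrt\Delta\,(1+S)}{(\log\Delta)^{c}},
\]
where $c=c(d)>0$ is fixed in Section \ref{sec:est}. Implied constants depend only on $d$ and $\vartheta$.

\begin{theorem}\label{thm:indec}
If $K$ satisfies \eqref{H}, then
\[
\iota(K)=\frac{\sqrt\Delta}{(d-1)!}\,S+O(E),
\]
and all but $O(E)$ of these indecomposables have minimal trace one.
\end{theorem}

Let $\md(K)$ be the least number of variables of a diagonal universal form over $K$. Let $U^+$ and $U^2$ be the groups of totally positive units and of squares of units. An integer of $K$ is \emph{squarefree} if the square of a nonunit never divides it, and $\isf(K)$ denotes the number of squarefree indecomposables modulo $U^2$. Define a function $w$ on integral ideals by requiring that $\sum_{\fb\mid\fc}w(\fb)$ be $1$ if $\fc$ has no principal divisor other than $(1)$, and $0$ otherwise. For class number one, $w$ is the M\"obius function. Put
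\[
S'=\sum_{\substack{\fa\in\CC\\ \Nm\fa\le\sqrt\Delta}}\ \sum_{\substack{\fb\\ \fa\fb^2\text{ primitive}}}\frac{w(\fb)}{\Nm(\fa\fb^2)}.
\]

\begin{theorem}\label{thm:rank}
If $K$ satisfies \eqref{H}, then
\[
\md(K)=\isf(K)+O(E)=[U^+:U^2]\,\frac{\sqrt\Delta}{(d-1)!}\,S'+O(E).
\]
If $S\ge1$ and $\Delta$ is large enough, then $S'\asymp S$.
\end{theorem}

If the different has a totally positive generator, then $S\geq1$, and the error terms are smaller than the main terms.

\begin{corollary}\label{cor}
Let $\Delta\to\infty$ through fields of degree $d$ which satisfy \eqref{H} and whose different has a totally positive generator. Then the proportion of indecomposables of minimal trace one tends to $1$, and
\[
\iota(K)\sim\frac{\sqrt\Delta}{(d-1)!}\,S,\qquad \md(K)\sim\isf(K)\asymp\iota(K).
\]
In particular, for fields of narrow class number one,
\[
\iota(K)\sim\frac{\sqrt\Delta}{(d-1)!}\sum_{\substack{\fa\text{ primitive}\\ \Nm\fa\le\sqrt\Delta}}\frac1{\Nm\fa},
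\qquad
\md(K)\sim\frac{\sqrt\Delta}{(d-1)!}\sum_{\substack{\fa\text{ primitive}\\ \Nm\fa\le\sqrt\Delta}}\frac{\mu(\fa)^2}{\Nm\fa}.
\]
\end{corollary}

The first assertion applies to infinitely many fields of each degree, and to infinitely many biquadratic fields. Elements of minimal trace one lie on the sail, the boundary of the convex hull of the totally positive integers. So for these fields the sail carries almost all indecomposables, which supports the point of view of Kala and Man \cite{KMa}. To our knowledge, the formula for $\md(K)$ is new even for $d=2$. We do not determine the least rank of nondiagonal forms, for which Theorem \ref{thm:rank} gives only an upper bound. When $S$ is very small, both theorems reduce to upper bounds.

Section \ref{sec:prel} contains the facts about lattices that we need. Section \ref{sec:est} shows that the lattices attached to most ideals are evenly distributed. Oller \cite{Ol} obtains this ideal by ideal for norms $o(\Delta^{1/(2d-2)})$. We reach norm $\sqrt\Delta$ on average, by viewing the ideals as divisors of small elements of the codifferent. (Divisors of such elements also occur in Siegel's formula for zeta values, which Kala and Melistas \cite{KMe} applied to universal forms.) Theorem \ref{thm:indec} is proved in Section \ref{sec:indec}, and Theorem \ref{thm:rank} in Section \ref{sec:forms}. Section \ref{sec:ex} gives examples.

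%-----------------------------------------------------
\section{Preliminaries}\label{sec:prel}

From now on $K$ satisfies \eqref{H}. Only finitely many fields have bounded discriminant, so we may assume that $\Delta$ is large. Let $\OO$ be the ring of integers, $\OO^+$ the set of its totally positive elements, and $\fd$ the different. We write $\alpha\prec\beta$ if $\beta-\alpha$ is totally positive. Ideals are integral unless called fractional, and $\tau(\fa)$ is the number of divisors of $\fa$. Put
\[
X=\sqrt\Delta,\qquad \LL=\log\Delta,\qquad Y=\tfrac12\Delta^{\vartheta/d^2}.
\]
Comparison of $\zeta_K$ with $\zeta^d$ gives $\sum_{\Nm\fa\le \Delta}1/\Nm\fa\ll\LL^d$.

We regard $K$ as a subset of $\R^d$ through its embeddings $\sigma_1,\dots,\sigma_d$. Multiplication in $\R^d$ is coordinatewise, and $\|\cdot\|$ is the maximum norm. If $x\in\OO\setminus\Z$, then the discriminant of $\Q(x)$ is at most $(2\|x\|)^{d^2}$. Hence \eqref{H} gives
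\begin{equation}\label{eq:house}
\|x\|\ge Y\qquad\text{for all }x\in\OO\setminus\Z.
\end{equation}

For a lattice $\Lambda\subset\R^d$, let $\Lambda^*$ be its dual, $\lambda_i(\Lambda)$ its successive minima, and $n_r(\Lambda)$ the number of $x\in\Lambda$ with $\|x\|\le r$. The following facts are standard consequences of the theorems of Minkowski and Mahler, see \cite[Chapter VIII]{Ca}. We have $\prod_i\lambda_i(\Lambda)\asymp\covol\Lambda$ and $\lambda_i(\Lambda)\lambda_{d+1-i}(\Lambda^*)\asymp1$, and $\Lambda$ has a fundamental parallelepiped of diameter $\ll1/\lambda_1(\Lambda^*)$. Moreover,
\begin{equation}\label{eq:count}
n_r(\Lambda)\asymp\prod_{i=1}^d\max\Bigl(1,\frac r{\lambda_i(\Lambda)}\Bigr)\asymp\frac{r^d}{\covol\Lambda}\,n_{1/r}(\Lambda^*).
\end{equation}

A fractional ideal $\fm$ has covolume $X\Nm\fm$, dual $\fm^{-1}\fd^{-1}$, and first minimum at least $(\Nm\fm)^{1/d}$. To an ideal $\fa$ we attach
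\[
M_\fa=\fa\fd^{-1},\qquad V(\fa)=X/\Nm\fa.
\]
The lattice $M_\fa$ has covolume $1/V(\fa)$ and dual $\fa^{-1}$. Also $\Tr(M_\fa)=n\Z$, where $n$ is the largest rational integer dividing $\fa$. For $n\in\Z$, let $H_n$ be the hyperplane $x_1+\dots+x_d=n$, with the measure $dx_1\cdots dx_{d-1}$. The simplex of positive vectors in $H_1$ has volume $1/(d-1)!$. The next lemma is close to the count in \cite[Section 2]{Ol}.

\begin{lemma}\label{lem:slice}
Let $R\ge1$, and let $\fa$ be a primitive ideal such that $\|x\|>R$ for all $x\in\fa^{-1}\setminus\Q$. Then $V(\fa)\gg R$, and every point of $H_n$ is within $O(1/R)$ of $M_\fa\cap H_n$. For every convex set $\Omega\subset H_n$ of diameter $O(1)$,
\[
\#(M_\fa\cap\Omega)=V(\fa)\bigl(\vol\Omega+O(1/R)\bigr).
\]
\end{lemma}

\begin{proof}
Since $\Tr(M_\fa)=\Z$, the set $M_\fa\cap H_n$ is a coset of $M_\fa\cap H_0$, and the latter lattice has covolume $1/V(\fa)$. Its dual in $H_0$ is the orthogonal projection of $\fa^{-1}$. The nonzero vectors of this projection are $x-\Tr(x)/d$ with $x\in\fa^{-1}\setminus\Q$. As $\|x-k\|>R$ for all $k\in\Z$, they have norm at least $R-\frac12$. So $M_\fa\cap H_0$ has a fundamental parallelepiped of diameter $O(1/R)$, and all three claims follow.
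\end{proof}

Let $\Sigma$ be the set of totally positive $\nu\in\fd^{-1}$ with $\Tr\nu=1$.

\begin{lemma}\label{lem:class}
Each class of $K^\times/K^{\times2}$ contains at most $d$ elements of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\nu\in\Sigma$, and write $\nu\fd=\fa_0\fb^2$ with $\fa_0$ squarefree. If $\nu x^2\in\Sigma$, then $x\in\fb^{-1}$. The bilinear form $\Tr(\nu xy)$ is positive definite and integral on $\fb^{-1}$. Two vectors of length one for this form are equal, opposite or orthogonal, so there are at most $2d$ possibilities for $x$.
\end{proof}

%-----------------------------------------------------
\section{Estimates for sums over ideals}\label{sec:est}

We begin with the ideals whose norm is close to $X$. Here we use a theorem of Soundararajan, in the same way as it is used in his proof of weak subconvexity.

\begin{proposition}[{\cite[Theorem 2.1]{So}}]\label{prop:sound}
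There are an integer $J\geq1$ and $0<c_1<\frac14$, depending only on $d$, with the following property. Suppose that
\[
\sum_n f(n)n^{-s}=\prod_p\prod_{i=1}^d(1-z_{p,i}p^{-s})^{-1},\qquad |z_{p,i}|\le1,
\]
and put $\overline f(y)=y^{-1}\sum_{n\le y}f(n)$. Let $D\ge10$ and $q=\exp((\log D)^{c_1})$. Then there are complex numbers $a_0,\dots,a_J$ with $|a_0|=1$ and $|a_j|\le2^J$ such that
\[
\sum_{j=0}^Ja_j\overline f(yq^j)\ll\frac{(\log D)^{1/2}}{\log(yq^J)}\qquad\text{whenever }2\le yq^J\le D.
\]
\end{proposition}

This is the case $\epsilon=\frac12$ of the cited theorem, with the oscillation sum divided by $x=yq^J$. We fix $c=c_1/2$ in the definition of $E$.

\begin{lemma}\label{lem:edge}
For every narrow class $\CC'$ and every fixed $B>0$,
\[
\sum_{\substack{\fa\in\CC'\\ X\LL^{-B}<\Nm\fa\le X}}V(\fa)\ll_B E.
\]
\end{lemma}

\begin{proof}
For a character $\chi$ of the narrow class group, put
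\[
g_\chi(y)=\frac1y\sum_{\Nm\fa\le y}\chi(\fa)\Bigl(1-\frac{\Nm\fa}y\Bigr)^d
=\frac1{2\pi i}\int_{(2)}\frac{d!\,L(s,\chi)\,y^{s-1}}{s(s+1)\cdots(s+d)}\,ds.
\]
Let $\rho_\chi$ be the residue of the integrand at $s=1$. It does not depend on $y$, and it vanishes for $\chi\ne1$. By the convexity bound \cite{Ra}, $L(\frac12+it,\chi)\ll\Delta^{1/4}\LL^d(1+|t|)^{d/2}$. So the difference $e(y)=g_\chi(y)-\rho_\chi$ is $O((X/y)^{1/2}\LL^d)$. With $q=\exp(\LL^{c_1})$, this gives
\begin{equation}\label{eq:e}
e(y)\ll\LL^{-1/2}
\end{equation}
for $y\ge Xq^{1/2}$. We extend this to $y\ge Xq^{-1/2}$.

Apply Proposition \ref{prop:sound} to $f(n)=\sum_{\Nm\fa=n}\chi(\fa)$ and $D=\Delta$. We have
\[
g_\chi(y)=d\int_0^1t(1-t)^{d-1}\overline f(yt)\,dt.
\]
We use the proposition for $t\ge\Delta^{-1/8}$, and the trivial bound $\overline f\ll\LL^d$ for smaller $t$. This gives
\[
\sum_ja_jg_\chi(yq^j)\ll\LL^{-1/2}\qquad(\Delta^{3/8}\le y\le\Delta^{3/4}).
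\]
Taking $y=Xq$ shows that $\rho_\chi\sum_ja_j\ll\LL^{-1/2}$. Hence $\sum_ja_je(yq^j)\ll\LL^{-1/2}$ in the same range. If $Xq^{-1/2}\le y\le Xq^{1/2}$, then \eqref{eq:e} is known for all the terms with $j\ge1$, and so it holds for $e(y)$ too.

Now average over $\chi$. There is a number $\rho\geq0$, the same for all narrow classes $\CC'$, such that
\begin{equation}\label{eq:rho}
\frac1y\sum_{\substack{\fa\in\CC'\\ \Nm\fa\le y}}\Bigl(1-\frac{\Nm\fa}y\Bigr)^d=\rho+O(\LL^{-1/2})\qquad(y\ge Xq^{-1/2}).
\end{equation}
Take $\CC'=\CC$ and integrate against $dy/y$ from $Xq^{-1/2}$ to $X$. The left side gives at most $\sum_{\fa\in\CC,\,\Nm\fa\le X}1/\Nm\fa\le\zeta(d)S$. Therefore $\rho\ll(1+S)\LL^{-c_1}$. For any $\CC'$, \eqref{eq:rho} then bounds the sum of $1/\Nm\fa$ over $y/4<\Nm\fa\le y/2$ by $O((1+S)\LL^{-c_1})$. The range in the lemma is covered by $O_B(\log\LL)$ such intervals.
\end{proof}

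\begin{lemma}\label{lem:div}
There is $A=A(d,\vartheta)\ge d$ such that for $1\le T\le Y^{1/3}$,
\[
\sum_{\substack{0\ne\nu\in\fd^{-1}\\ \|\nu\|\le1/T}}\tau(\nu\fd)^6\ll XT^{1-d}\LL^A.
\]
\end{lemma}

\begin{proof}
We follow Landreau \cite{La}. The ideal $\fn=\nu\fd$ has norm at most $\Delta$. It has $O(1)$ prime factors of norm above $Y^{1/6}$, counted with multiplicity. The remaining ones can be grouped into $O(1)$ ideals of norm at most $Y^{1/3}$. As $\tau$ is submultiplicative, there is $k=O(1)$ with
\[
\tau(\fn)^6\ll\sum_{\fq\mid\fn,\ \Nm\fq\le Y^{1/3}}\tau(\fq)^k.
\]
Fix such an ideal $\fq=n\fq'$, where $n\geq1$ is an integer and $\fq'$ is primitive. If $x\in\fq^{-1}$ and $\|x\|\le T$, then $(\Nm\fq)x\in\OO$ is rational by \eqref{eq:house}, and so $x\in\frac1n\Z$. By \eqref{eq:count}, the number of $\nu$ in our sum with $\fq\mid\nu\fd$ is at most
\[
n_{1/T}(M_\fq)\ll V(\fq)T^{-d}\cdot nT\le\frac{XT^{1-d}}{n\,\Nm\fq'}.
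\]
Finally, $\sum_{n\le Y}\tau(n\OO)^k/n$ and $\sum_{\Nm\fq'\le Y}\tau(\fq')^k/\Nm\fq'$ are both at most $\prod_{p\le Y}(1+O(1/p))\le\LL^{O(1)}$.
\end{proof}

We now fix three parameters, all of them powers of $\LL$:
\[
\eta=\LL^{-d-1},\qquad Z=\LL^{4d(A+1)},\qquad W=Z^2\eta^{-d^3-1}.
\]
An ideal $\fa$ is \emph{regular} if it is primitive and $\|x\|>W$ for all $x\in\fa^{-1}\setminus\Q$. By Lemma \ref{lem:slice}, a regular ideal has $V(\fa)\gg W$, and in particular $\Nm\fa\le X$. We shall often use that
\begin{equation}\label{eq:eta}
\sum_{\Nm\fa\le X}\eta V(\fa)\ll X/\LL\le E.
\end{equation}
The following proposition is the main estimate of the paper.

\begin{proposition}\label{prop:irr}
The sum of $V(\fa)$ over the primitive ideals $\fa$ of norm at most $X$ which lie in the ordinary ideal class of $\fd$ and are not regular is $O(E)$.
\end{proposition}

\begin{proof}
Let $T=W\LL^{A+1}$. An ordinary class is a union of at most $2^d$ narrow classes, so Lemma \ref{lem:edge} deals with the ideals with $V(\fa)<T^d$.

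Suppose that $V(\fa)\ge T^d$ and that $x\in\fa^{-1}\setminus\Q$ has $\|x\|\le W$. The elements $a+bx$ with $a,b\in\Z$ show that $n_T(\fa^{-1})\gg T^2/W$. By \eqref{eq:count},
\[
n_{1/T}(M_\fa)\gg V(\fa)T^{2-d}/W.
\]
The right side is at least $T$, so the same lower bound holds for the number of nonzero points. A nonzero $\nu\in\fd^{-1}$ lies in $M_\fa$ for exactly $\tau(\nu\fd)$ ideals $\fa$. Summing over $\fa$ and using Lemma \ref{lem:div}, we obtain
\[
\sum_\fa V(\fa)\ll WT^{d-2}\cdot XT^{1-d}\LL^A=X/\LL.\qedhere
\]
\end{proof}

For universal forms we also have to control large square factors.

\begin{lemma}\label{lem:square}
The number of $\nu\in\Sigma$ such that $\fb^2\mid\nu\fd$ for some ideal $\fb$ with $\Nm\fb>Z$ is $O(XZ^{-1/(2d)})$.
\end{lemma}

\begin{proof}
Let $\fb$ have norm $b\le X$, and put $\fc=\fb^2$. We claim that
\begin{equation}\label{eq:cliff}
\#(\Sigma\cap M_\fc)\ll\frac Xb\Bigl(b^{-1/d}+(b/X)^{1/d}+Y^{-1/d}\Bigr).
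\end{equation}
If $d=2$, the left side is $0$ unless $\fc$ is primitive, and then it is at most $X/b^2+1$, as required. Let $d\ge3$. The minima $\lambda_i$ of $M_\fc$ satisfy
\[
(b/X)^{2/d}\le\lambda_i\ll1/\lambda_1(\fc^{-1})\le b^{2/d}.
\]
By \eqref{eq:count}, the left side of \eqref{eq:cliff} is at most
\[
n_1(M_\fc)\asymp\prod_{\lambda_i<1}\lambda_i^{-1}\asymp\frac X{b^2}\prod_{\lambda_i\ge1}\lambda_i.
\]
Let $j$ be the number of $\lambda_i\ge1$. If $j>d/2$, the middle expression is at most $(X/b)^{1-1/d}$. If $j<d/2$, the last expression is $\ll Xb^{-1-1/d}$. Suppose that $j=d/2\ge2$, and let $y_1,y_2$ be independent vectors attaining the first two minima of $\fc^{-1}$. Since $\Nm(y_1\fc)\in y_1\fc$, the number $x=\Nm(y_1\fc)\,y_2/y_1$ lies in $\OO\setminus\Z$. Hence $Y\le\|x\|\le b^2\lambda_2(\fc^{-1})^d$, and so $\lambda_{d-1}\ll b^{2/d}Y^{-1/d}$. The last expression is now $\ll(X/b)Y^{-1/d}$. This proves \eqref{eq:cliff}.

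The sum of \eqref{eq:cliff} over the ideals with $Z<b\le X^{1-1/(4d)}$ is
\[
\ll XZ^{-1/(2d)}+X\LL^d\bigl(X^{-1/(4d^2)}+Y^{-1/d}\bigr)\ll XZ^{-1/(2d)}.
\]
For the remaining $\nu$, the ideal $\nu\fd$ is a square times an ideal $\fa_0$ of norm at most $\Delta^{1/(4d)}$. For a given $\fa_0$, these $\nu$ lie in at most $2^dh_2$ classes of $K^\times/K^{\times2}$, where $h_2$ is the order of the $2$-torsion of the class group. By \cite[Theorem 1.1]{BSTTTZ} (or by genus theory if $d=2$), we have $h_2\ll_\varepsilon\Delta^{1/2-1/(2d)+\varepsilon}$. Lemma \ref{lem:class} shows that there are $O(\Delta^{1/2-1/(5d)})$ such $\nu$.
\end{proof}

%-----------------------------------------------------
\section{Indecomposable elements over totally real fields}\label{sec:indec}

Call $\delta\in\fd^{-1}$ \emph{admissible} if it is totally positive and $\delta\fd$ is regular. Modulo $U^+$, admissible elements correspond bijectively to regular ideals in $\CC$. For an admissible $\delta$, put
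\[
F(\delta)=\{\alpha\in\OO^+:\Tr(\delta\alpha)=1\}.
\]
If $\fa=\delta\fd$, then multiplication by $\delta$ maps $\OO$ onto $M_\fa$, and $F(\delta)$ onto $\Sigma\cap M_\fa$.

We say that $\alpha\in\OO^+$ is \emph{$\delta$-central} if $\sigma_i(\delta\alpha)\ge\eta$ for all $i$, and \emph{central} if this holds for some admissible $\delta$. We say that $\alpha$ is \emph{low} if there is no $\beta\in\OO^+$ with $d\beta\prec\alpha$. Every indecomposable is low. We work with this larger set because it is needed in Section \ref{sec:forms}.

By Lemma \ref{lem:slice}, for every admissible $\delta$ we can choose \emph{corners} $s_1,\dots,s_d\in F(\delta)$ with
\begin{equation}\label{eq:corner}
\sigma_i(\delta s_i)<1,\qquad\sigma_j(\delta s_i)<\eta/d\quad(j\ne i).
\end{equation}
We make this choice compatibly with the action of $U^+$.

\begin{lemma}\label{lem:central}
Let $\delta$ be admissible, $V=V(\delta\fd)$, and let $\alpha$ be $\delta$-central. Put $n=\Tr(\delta\alpha)$.
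\begin{enumerate}[(a)]
\item If $\alpha$ is low, then $n<d^2$.
\item If $2\le n<d^2$, then $\alpha$ has $\gg(\eta^{d-1}V)^{n-1}$ representations as an ordered sum of $n$ elements of $F(\delta)$. In particular, it is decomposable.
\item If $n=1$ and $\alpha\in F(\delta')$ for an admissible $\delta'$, then $\delta'=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\sigma_i(\delta\alpha)\ge d$ for some $i$, then $ds_i\prec\alpha$ by \eqref{eq:corner}.

(b) The point $\delta\alpha/n\in H_1$ has all coordinates greater than $\eta/d^2$. By Lemma \ref{lem:slice}, there are $\gg\eta^{d-1}V$ points of $\delta\OO\cap H_1$ within $\eta/d^5$ of it. Choose $\nu_1,\dots,\nu_{n-1}$ freely among them. Then $\nu_n=\delta\alpha-\nu_1-\dots-\nu_{n-1}$ lies in $\delta\OO\cap H_1$, within $\eta/d^3$ of the same point. So all the $\nu_i/\delta$ belong to $F(\delta)$.

(c) The element $\delta'/\delta=(\delta'\alpha)/(\delta\alpha)$ lies in $(\delta\fd)^{-1}$, and $\|\delta'/\delta\|\le1/\eta<W$. It is therefore rational, and taking traces shows that it equals $1$.
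\end{proof}

\begin{proposition}\label{prop:low}
Modulo $U^+$, there are $O(E)$ low elements which are not central.
\end{proposition}

\begin{proof}
Let $\alpha$ be such an element. The lattice $\alpha^{-1}\OO$ misses the cube $(0,1/d)^d$. So its dual $\alpha\fd^{-1}$ has first minimum at most a constant $C=C(d)\ge1$. Let $\nu=\delta\alpha$, with $\delta\in\fd^{-1}$, be a shortest nonzero vector of this dual. After changing its sign, we may assume that $\delta$ is not totally negative.

The ideal $\fa=\delta\fd$ is primitive, since $\nu$ is shortest. Minkowski's theorem gives $|\Nm\nu|\le\|\nu\|^d\le\Nm\alpha/X$, so $\Nm\fa\le X$. We have $\nu\in M_\fa$ and $\alpha\OO=\nu\fd\fa^{-1}$, so the pair $(\fa,\nu)$ determines $\alpha$ modulo $U^+$. We count the pairs which occur.

\emph{Each $\fa$ occurs with $O(V(\fa))$ elements $\nu$.} Put $u=\nu/\|\nu\|$, and sort the $\nu$ according to the integers $k_i\ge0$ with $2^{-k_i-1}<|u_i|\le2^{-k_i}$. Fix one $\nu$ with given $(k_1,\dots,k_d)$. As $\nu\fa^{-1}=\alpha\fd^{-1}$, the lattice $u\fa^{-1}$ has first minimum $1$. Its dual is $u^{-1}M_\fa$, so \eqref{eq:count} gives
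\[
n_{2C}(u^{-1}M_\fa)\ll V(\fa)\,|u_1\cdots u_d|\le V(\fa)\,2^{-k_1-\dots-k_d}.
\]
Every $\nu'$ which occurs with the same $\fa$ and the same $k_i$ satisfies $\|u^{-1}\nu'\|\le2C$. Summation over the $k_i$ proves the claim. By Proposition \ref{prop:irr}, the ideals which are not regular thus contribute $O(E)$.

\emph{Each regular $\fa$ occurs with $O(\eta V(\fa))$ elements $\nu$.} We first show that $|\sigma_i(\nu)|<\eta$ for some $i$. Suppose not. As $\alpha$ is not central, $\delta$ is not totally positive. So $\delta$ has $a\ge1$ positive and $b\ge1$ negative conjugates. Let $z\in H_0$ have the coordinate $\eta/(2da)$ where $\delta$ is positive, and $-\eta/(2db)$ where it is negative. By Lemma \ref{lem:slice}, there is $\xi\in M_\fa$ within $O(1/W)$ of $z$. Then $\xi$ has the same signs as $\delta$, and $\|\xi\|<\eta/d$. Hence $\beta=\xi/\delta$ lies in $\OO^+$ and $d\beta\prec\alpha$, which contradicts the fact that $\alpha$ is low.

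It follows that $\nu$ lies in one of the sets $\{x\in H_n:\|x\|\le C,\ |x_i|<\eta\}$ with $|n|\le dC$. Each of them is convex and has volume $O(\eta)$, so the claim follows from Lemma \ref{lem:slice}. By \eqref{eq:eta}, the regular ideals also contribute $O(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indec}]
By Proposition \ref{prop:low}, all but $O(E)$ classes of indecomposables are central. By parts (a) and (b) of Lemma \ref{lem:central}, the central indecomposables are exactly the $\delta$-central elements of the sets $F(\delta)$. In particular, they have minimal trace one. By part (c), each of them determines its $\delta$.

By Lemma \ref{lem:slice}, the set $F(\delta)$ has $V(\delta\fd)(1/(d-1)!+O(\eta))$ elements, and all but $O(\eta V(\delta\fd))$ of them are $\delta$-central. Using \eqref{eq:eta}, we get
\[
\iota(K)=\sum_{\fa\in\CC\text{ regular}}\frac{V(\fa)}{(d-1)!}+O(E).
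\]
Proposition \ref{prop:irr} lets us extend the sum to all primitive $\fa\in\CC$ of norm at most $X$.
\end{proof}

%-----------------------------------------------------
\section{Diagonal universal forms}\label{sec:forms}

A diagonal form $\sum a_ix_i^2$ with $a_i\in\OO^+$ is \emph{universal} if it represents every element of $\OO^+$ over $\OO$. Kala and Yatsyna \cite{KY1} proved that there is $g=g(d)$ such that every sum of squares in $\OO$ is a sum of $g$ squares. So one obtains a universal form by using each indecomposable, modulo $U^2$, as a coefficient $g$ times. We show that almost all of this repetition can be avoided.

\begin{proposition}\label{prop:form}
We have $\isf(K)\le\md(K)\le\isf(K)+O(E)$.
\end{proposition}

\begin{proof}
If a diagonal form represents a squarefree indecomposable $\alpha$, then $\alpha=a_ix^2$ for some $i$ and some unit $x$. This gives the lower bound.

For the upper bound, let $\delta$ be admissible and $V=V(\delta\fd)$. Call a $\delta$-central element $\alpha$ \emph{defective} if $n=\Tr(\delta\alpha)$ satisfies $2\le n<d^2$, but $\alpha$ is not a sum of $n$ elements of $F(\delta)$ from distinct classes of $K^\times/K^{\times2}$. By Lemma \ref{lem:class}, there are $O(V^{n-1})$ tuples in $F(\delta)^n$ with two entries in the same class. By Lemma \ref{lem:central}(b), each defective element is the sum of $\gg(\eta^{d-1}V)^{n-1}$ of these tuples. So the number of defective elements for $\delta$ is $O(\eta^{-d^3})$. This is $O(\eta V)$, because $V\gg W$.

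Let $\EE$ consist of the low elements which are not central, together with the corners and the defective elements for all admissible $\delta$. This set is stable under $U^+$. By Proposition \ref{prop:low} and \eqref{eq:eta}, it has $O(E)$ classes modulo $U^2$.

Let $Q$ be the diagonal form whose coefficients are representatives modulo $U^2$ of the squarefree indecomposables, each taken once, and of $\EE$, each taken $g$ times. The second group of variables represents all finite sums of elements of $\EE$. Every indecomposable is a squarefree indecomposable times the square of an integer. So the first group represents all sums of indecomposables from distinct classes of $K^\times/K^{\times2}$. By Lemma \ref{lem:central}(a), every low element outside $\EE$ is such a sum.

It remains to write each $\alpha\in\OO^+$ as a low element plus a sum of elements of $\EE$. By induction on $\Tr\alpha$, it suffices to find $s\in\EE$ with $s\prec\alpha$ when $\alpha$ is not low. In that case there is an indecomposable $\beta$ with $d\beta\prec\alpha$. If $\beta$ is not central, take $s=\beta$. Otherwise $\beta$ is a $\delta$-central element of some $F(\delta)$, and $\sigma_i(\delta\beta)\ge1/d$ for some $i$. Then the corner $s_i$ satisfies $s_i\prec d\beta\prec\alpha$, by \eqref{eq:corner}. Thus $Q$ is universal.
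\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Proposition \ref{prop:form}, we have to evaluate $\isf(K)$. Choose one admissible $\delta$ for each regular $\fa\in\CC$. As in the proof of Theorem \ref{thm:indec},
\begin{equation}\label{eq:sf}
\frac{\isf(K)}{[U^+:U^2]}=\sum_{\fa}\ \sum_{\alpha\in F(\delta)}\ \sum_{\fb^2\mid\alpha}w(\fb)+O(E),
\end{equation}
because the inner sum is $1$ for squarefree $\alpha$ and $0$ otherwise. M\"obius inversion gives $|w(\fb)|\le\tau(\fb)$.

Consider the terms with $\Nm\fb>Z$, and put $\nu=\delta\alpha\in\Sigma$. For a given pair $(\fa,\alpha)$, their sum is at most $\tau(\nu\fd)^2$ in absolute value, and it is empty unless $\nu$ is counted in Lemma \ref{lem:square}. Each $\nu$ comes from at most $\tau(\nu\fd)$ pairs. By the Cauchy--Schwarz inequality and Lemmas \ref{lem:div} and \ref{lem:square}, these terms contribute
\[
\ll\bigl(XZ^{-1/(2d)}\cdot X\LL^A\bigr)^{1/2}\le X/\LL.
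\]

For $\Nm\fb\le Z$, the elements $\alpha\in F(\delta)\cap\fb^2$ correspond to the points of $\Sigma\cap M_{\fa\fb^2}$. There are none unless $\fa\fb^2$ is primitive. If it is, then Lemma \ref{lem:slice} applies with $R=W/Z^2$, since $(\Nm\fb)^2(\fa\fb^2)^{-1}\subset\fa^{-1}$. So their number is
\[
\frac{V(\fa)}{(\Nm\fb)^2}\Bigl(\frac1{(d-1)!}+O(\eta)\Bigr).
\]
We insert this into \eqref{eq:sf}. The series $\sum\tau(\fb)/(\Nm\fb)^2$ is $O(1)$, and its tail beyond $Z$ is $O(Z^{-1/2})=O(\eta)$. By \eqref{eq:eta} and Proposition \ref{prop:irr}, we may therefore restore all $\fb$, and then all $\fa\in\CC$ of norm at most $X$, at a cost of $O(E)$. The result is $XS'/(d-1)!+O(E)$, as claimed.

It remains to compare $S'$ with $S$. Clearly $S'\ll S$. The same computation with $\mu$ in place of $w$ counts the indecomposables which generate squarefree ideals, and these are squarefree. Hence
\[
S'\ge\sum_{\substack{\fa\in\CC\text{ primitive}\\ \Nm\fa\le X}}\frac1{\Nm\fa}\prod_pD_p(\fa)-O(E/X),
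\qquad\text{where}\quad
D_p(\fa)=\sum_{\fb\mid p,\ p\nmid\fa\fb^2}\frac{\mu(\fb)}{(\Nm\fb)^2}.
\]
We have $D_p(\fa)\ge1-2^d/p^2$ and $p^{2d}D_p(\fa)\in\Z$. So the product is $\gg1$, provided that every $D_p(\fa)$ is positive.

Write $\fa=\delta\fd$. By inclusion and exclusion, $D_p(\fa)$ is the probability that a random $\alpha\in\OO\otimes\Z_p$ with $\Tr(\delta\alpha)=1$ has valuation at most $1$ at every prime $\fp\mid p$. This condition is open, so we only need one such $\alpha$. Since $\#(\OO/\fp^2)\ge4$, every element of $\OO\otimes\Z_p$ is a sum of two elements whose valuations are all at most $1$. As $\fa$ is primitive, some element $\alpha$ of the latter kind has $\Tr(\delta\alpha)\in\Z_p^\times$, and we divide it by this trace. Thus $S'\gg S$ if $S\ge1$ and $\Delta$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\OO\in\CC$, so $S\ge1$ and $E=o(XS)$. Only the last formula needs an argument. For narrow class number one we have $U^+=U^2$ and $w=\mu$. Replacing the condition $\Nm\fa\le X$ in $S'$ by $\Nm(\fa\fb^2)\le X$ changes $S'$ by at most
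\[
\sum_\fb\frac1{(\Nm\fb)^2}\sum_{X/(\Nm\fb)^2<\Nm\fa\le X}\frac1{\Nm\fa}\ll\frac EX+Z^{-1/2}\LL^d=o(S),
\]
where we used Lemma \ref{lem:edge} for $\Nm\fb\le Z$. Now collect the terms with the same $\fc=\fa\fb^2$, and use $\sum_{\fb^2\mid\fc}\mu(\fb)=\mu(\fc)^2$.
\end{proof}

%-----------------------------------------------------
\section{Examples}\label{sec:ex}

\subsection{Biquadratic fields}
Let $K=\Q(\sqrt p,\sqrt q)$ for primes $p\equiv q\equiv1\pmod4$ with $q^\varepsilon\le p<q$, where $\varepsilon>0$ is fixed. Then $\Delta=(pq)^2$, and \eqref{H} holds with $\vartheta=\varepsilon/4$. The fundamental units $u_p,u_q>1$ of $\Q(\sqrt p)$ and $\Q(\sqrt q)$ have norm $-1$, so the different has the totally positive generator $u_p\sqrt p\cdot u_q\sqrt q$. As $q\to\infty$, almost all indecomposables of $K$ have minimal trace one, and
\[
\iota(K)\sim\frac{pq}6\,S,\qquad\md(K)\sim[U^+:U^2]\,\frac{pq}6\,S'.
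\]

\subsection{Cyclic fields of prime conductor}
For a prime $q\equiv1\pmod{2d}$, let $K$ be the subfield of degree $d$ of $\Q(\zeta_q)$, as in \cite{Ya2}. It is totally real, $\Delta=q^{d-1}$, and \eqref{H} holds with $\vartheta=1/d$. The different is a power of the prime above $q$, which is generated by the totally positive norm of $1-\zeta_q$ to $K$. So Corollary \ref{cor} applies to infinitely many fields of every degree.

\subsection{The simplest cubic fields}
Let $K=\Q(\rho)$, where $\rho^3-a\rho^2-(a+3)\rho-1=0$, and let $a\to\infty$ through values for which $\OO=\Z[\rho]$. Here $\sqrt\Delta=a^2+3a+9$, the different is principal, and $U^+=U^2$. Kala and Tinkov\'a \cite{KT} showed that $\iota(K)=(a^2+3a+6)/2$, and they constructed a diagonal universal form in $3(a^2+3a+6)$ variables.

Comparison with Theorem \ref{thm:indec} gives $S\to1$. So the least norm of a primitive principal ideal other than $\OO$ tends to infinity. On ideals of bounded norm, $w$ is therefore eventually supported on those generated by rational integers, and it follows that $S'\to1$. Theorem \ref{thm:rank} gives
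\[
\md(K)\sim a^2/2.
\]

%-----------------------------------------------------
\begin{thebibliography}{BSTTTZ}

\bibitem[BSTTTZ]{BSTTTZ} M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman, Y. Zhao, \emph{Bounds on 2-torsion in class groups of number fields and integral points on elliptic curves}, J. Amer. Math. Soc. \textbf{33} (2020), 1087--1099.

\bibitem[BK]{BK} V. Blomer, V. Kala, \emph{On the rank of universal quadratic forms over real quadratic fields}, Doc. Math. \textbf{23} (2018), 15--34.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem[\v{C}LSTZ]{CLSTZ} M. \v{C}ech, D. Lachman, J. Svoboda, M. Tinkov\'a, K. Zemkov\'a, \emph{Universal quadratic forms and indecomposables over biquadratic fields}, Math. Nachr. \textbf{292} (2019), 540--555.

\bibitem[DS]{DS} A. Dress, R. Scharlau, \emph{Indecomposable totally positive numbers in real quadratic orders}, J. Number Theory \textbf{14} (1982), 292--306.

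\bibitem[KKOY]{KKOY} V. Kala, S. D. Kominers, M. Oller, P. Yatsyna, \emph{Kitaoka's Conjecture on universal quadratic forms is true}, arXiv:2611.37744.

\bibitem[KMa]{KMa} V. Kala, S. H. Man, \emph{Sails for universal quadratic forms}, arXiv:2403.18390.

\bibitem[KMe]{KMe} V. Kala, M. Melistas, \emph{Universal quadratic forms and Dedekind zeta functions}, arXiv:2311.12911.

\bibitem[KT]{KT} V. Kala, M. Tinkov\'a, \emph{Universal quadratic forms, small norms, and traces in families of number fields}, Int. Math. Res. Not. (2023), 7541--7577.

\bibitem[KY1]{KY1} V. Kala, P. Yatsyna, \emph{Lifting problem for universal quadratic forms}, Adv. Math. \textbf{377} (2021), 107497.

\bibitem[KY2]{KY2} V. Kala, P. Yatsyna, \emph{On Kitaoka's conjecture and lifting problem for universal quadratic forms}, Bull. Lond. Math. Soc. \textbf{55} (2023), 854--864.

\bibitem[La]{La} B. Landreau, \emph{A new proof of a theorem of van der Corput}, Bull. Lond. Math. Soc. \textbf{21} (1989), 366--368.

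\bibitem[Ma]{Ma} S. H. Man, \emph{Minimal rank of universal lattices and number of indecomposable elements in real multiquadratic fields}, arXiv:2307.04908.

\bibitem[Ol]{Ol} M. Oller, \emph{Lower bounds on ranks of universal quadratic forms through geometry-of-numbers}, arXiv:2611.17965.

\bibitem[Ra]{Ra} H. Rademacher, \emph{On the Phragm\'en--Lindel\"of theorem and some applications}, Math. Z. \textbf{72} (1959), 192--204.

\bibitem[Si]{Si} C. L. Siegel, \emph{Sums of $m$th powers of algebraic integers}, Ann. of Math. \textbf{46} (1945), 313--339.

\bibitem[So]{So} K. Soundararajan, \emph{Weak subconvexity for central values of $L$-functions}, Ann. of Math. \textbf{172} (2010), 1469--1498.

\bibitem[Ya1]{Ya1} P. Yatsyna, \emph{A lower bound for the rank of a universal quadratic form with integer coefficients in a totally real number field}, Comment. Math. Helv. \textbf{94} (2019), 221--239.

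\bibitem[Ya2]{Ya2} P. Yatsyna, \emph{Universal quadratic forms have unbounded rank in every degree}, arXiv:2611.39917.

\end{thebibliography}

\end{document}
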